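\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\UU}{\mathbf{U}}
\newcommand{\TT}{\mathbf{T}}
\newcommand{\CU}{\mathcal{C}_{\mathbf U}}
\newcommand{\CB}{\bar{\mathcal{C}}_{\mathbf U}}
\newcommand{\DU}{\mathcal{D}_{\mathbf U}}
\DeclareMathOperator{\re}{Re}
\def\le{\leqslant}
\def\ge{\geqslant}

\begin{document}

\title{Level circles and the Cauchy transform of Dirichlet's problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 35J05; Secondary 47G10}
\keywords{Poisson equation, Cauchy transform, Green function, M\"obius
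transformation, Poincar\'e inequality}

\begin{abstract}
Let $u$ solve $u_{z\bar z}=g$ in the unit disk with zero boundary values. We
give a short proof of Kalaj's $L^p\to L^p$ and $L^q\to L^\infty$ estimates for
the operator $g\mapsto\partial u$, including all cases of sharpness. The
modulus of its kernel is constant on circles, and a comparison of two radii
replaces the use of hypergeometric functions. For the full gradient, two
assertions in the arXiv version of Kalaj's paper are false. We prove the
remaining ones and correct these two. In particular, the best constant in
$\|\nabla u\|_\infty\le C\|g\|_\infty$ is $2$, not $16/(3\pi)$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Notation}
We write $\UU$ for the unit disk, $\TT$ for the unit circle, and
$d\mu=\pi^{-1}dx\,dy$. Functions are complex valued, and $\|\cdot\|_p$ is the
norm of $L^p=L^p(\UU,\mu)$. The Green potential of $g\in L^1$ is
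\begin{equation}\label{green}
u(z)=\int_\UU\log\left|\frac{z-w}{1-z\bar w}\right|^2g(w)\,d\mu(w).
\end{equation}
We use two classical facts about it (see \cite{gt}). If $g\in L^2$, then $u$ is
the unique weak solution of $u_{z\bar z}=g$ in $W^{1,2}_0(\UU)$. If $g$ is
bounded, then $u\in C^1(\UU)\cap C(\overline\UU)$ and $u=0$ on $\TT$.

The $z$-derivative of the kernel in \eqref{green} is
\begin{equation}\label{kernel}
K(z,w)=\frac1{z-w}+\frac{\bar w}{1-z\bar w}
=\frac{1-|w|^2}{(z-w)(1-z\bar w)} .
\end{equation}
The \emph{Cauchy transform of Dirichlet's problem} \cite[p.~155]{aim} and its
conjugate are
\[
\CU[g]=\partial u=\int_\UU K(\cdot,w)g(w)\,d\mu(w),\qquad
\CB[g]=\bar\partial u=\overline{\CU[\bar g]} .
\]
They are bounded on every $L^p$, since $|K(z,w)|\le2/|z-w|$. By the last formula
they have the same norms, so the proofs need only treat $\CU$.

Finally, $\DU[g]=\nabla u$ is the Jacobian matrix of $u$, measured in the
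operator norm. Thus
\begin{equation}\label{direction}
\nabla u(z)h=h\,\partial u(z)+\bar h\,\bar\partial u(z)
=2\int_\UU\re\bigl(hK(z,w)\bigr)g(w)\,d\mu(w)
\end{equation}
and
\begin{equation}\label{sum}
|\nabla u|=\max_{h\in\TT}|(\nabla u)h|=|\partial u|+|\bar\partial u| .
\end{equation}
For real $g$ this gives $|\nabla u|=2|\partial u|$.

\subsection{Background}
Throughout, $\alpha=2.4048\ldots$ is the first positive zero of the Bessel
function $J_0$. Anderson and Hinkkanen \cite{ah} showed that the ordinary Cauchy
transform has norm $2/\alpha$ on $L^2(\UU)$. Kalaj \cite{k} studied the norms of
$\CU$, $\CB$ and $\DU$. All our references to \cite{k} are to its arXiv version;
we have not compared it with the journal version.

The main theorem is Theorem~A of \cite{k}, with one necessary correction, in
the second line of \eqref{AD}.

\begin{thmA}
We have
\begin{equation}\label{AC}
\|\CU\|_{L^p\to L^p}=\|\CB\|_{L^p\to L^p}\le
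\begin{cases}
2\alpha^{2/p-2},&1\le p\le2,\\[2pt]
\frac43\left(\frac3{2\alpha}\right)^{2/p},&2\le p\le\infty,
\end{cases}
\end{equation}
and
\begin{equation}\label{AD}
\|\DU\|_{L^p\to L^p}\le
\begin{cases}
4\alpha^{2/p-2},&1\le p\le2,\\[2pt]
2\left(\frac2\alpha\right)^{2/p},&2\le p\le\infty.
\end{cases}
\end{equation}
For $p\in\{1,2,\infty\}$, both \eqref{AC} and \eqref{AD} are equalities.
\end{thmA}

\begin{example}\label{counter}
In place of the second line of \eqref{AD}, \cite{k} states
\begin{equation}\label{false}
\|\DU\|_{L^p\to L^p}\le\frac{16}{3\pi}\left(\frac{3\pi}{4\alpha}\right)^{2/p},
\qquad 2\le p\le\infty .
\end{equation}
This is false. For $g=1$ we have $u=|z|^2-1$ and $|\nabla u|=2|z|$, so
$\|\nabla u\|_\infty=2>16/(3\pi)$. In fact \eqref{false} fails for every
$p\ge12$, because $3\pi<4\alpha$ and
$\|\nabla u\|_p\ge\|\nabla u\|_{12}=2\cdot7^{-1/12}>1.7>16/(3\pi)$.
\end{example}

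In \cite{k}, \eqref{false} is obtained by interpolation from the incorrect
value at $p=\infty$. Our bound is what the same interpolation gives from the
correct value. We do not decide whether \eqref{false} holds for individual
exponents $2<p<12$.

The case $p=\infty$ of Theorem~A is contained in the next result. It is
Theorem~B of \cite{k}, except for the value of $C_p$. The value given there is
too small for every $q>2$ (Remark~\ref{error}).

\begin{thmB}
Let $2<q\le\infty$ and $1/p+1/q=1$. Then
\[
\|\CU\|_{L^q\to L^\infty}=\|\CB\|_{L^q\to L^\infty}=c_p,\qquad
\|\DU\|_{L^q\to L^\infty}=C_p,
\]
where, in terms of Euler's beta and gamma functions,
\[
c_p^p=\mathrm B(1+p,1-p/2),\qquad C_p^p=2^p\,\Gamma(1+p)\Gamma(2-p).
\]
For $1\le q\le2$, none of the three operators maps $L^q$ into $L^\infty$.
\end{thmB}

The proof in \cite{k} has two long parts. The first shows that
$\int_\UU|K(z,w)|^p\,d\mu(w)$ is largest at $z=0$, by identifying this integral
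with a Gauss hypergeometric function. The case $p=1$ goes back to Kalaj and
Pavlovi\'c \cite{kp}. Later treatments of this integral \cite[Lemma~2.1]{zr} and
of its analogue in higher dimensions \cite{kv} also use series and estimates of
their coefficients. We keep the M\"obius substitution common to these papers,
but we do not evaluate the integral. The new observation is that
$|K(z,\cdot)|=1/R-r$ on the circle of pseudo-hyperbolic radius $r$ about $z$,
where $R$ is its Euclidean radius. The sharp bound is then just $R\le r$.

The second long part is the case $p=2$. There \cite{k} uses a Fourier
decomposition, Boyd's theorem on weighted Hardy inequalities \cite{boyd}, and
the zeros of all the functions $J_k$. We use one integration by parts and
Poincar\'e's inequality. This is the standard energy estimate, and we claim no
novelty for it. The link between this norm and the first Dirichlet eigenvalue is
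also known for annuli; see \cite{k2} and \cite[Section~3]{k3}. The substitution
and test functions for $p=1$, and the final interpolation, are taken from
\cite{k}.

Section~2 contains the estimates of the kernel, and Section~3 deduces Theorem~B.
Sections~4 and~5 treat $p=1$ and $p=2$, and Section~6 finishes the proof of
Theorem~A. Lemma~\ref{real}, the only step with some computation, is needed only
for the corrected assertions.

\section{Three lemmas}

For $z\in\UU$ let $\varphi_z(a)=(z-a)/(1-\bar za)$. This automorphism of $\UU$
is its own inverse, and $|\varphi_z'(a)|=(1-|z|^2)/|1-\bar za|^2$. Formula
\eqref{radius} below is classical \cite[Chapter~I]{gar}.

\begin{lemma}[Level circles]\label{circles}
Let $z\in\UU$, $\rho=|z|$ and $0<r<1$. Then $\varphi_z$ maps $\{|a|<r\}$ onto a
disk of radius
\begin{equation}\label{radius}
R=R(r)=\frac{(1-\rho^2)r}{1-\rho^2r^2}\le r .
\end{equation}
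On the boundary of this disk,
\begin{equation}\label{key}
K\bigl(z,\varphi_z(re^{i\theta})\bigr)=te^{-i\theta},\qquad\text{where}\quad
t=t(r)=\frac{1/r-r}{1-\rho^2}=\frac1R-r .
\end{equation}
\end{lemma}

\begin{proof}
For \eqref{radius} we may rotate so that $z=\rho$. The image disk is then
symmetric about the real axis, and $(\rho\pm r)/(1\pm\rho r)$ are the ends of a
diameter. Their difference is $2R$. Next, if $w=\varphi_z(a)$, then
$a=\varphi_z(w)$ and
\[
\frac1a-\bar a=\frac{|1-\bar zw|^2-|z-w|^2}{(z-w)(1-z\bar w)}=(1-\rho^2)K(z,w).
\]
This is \eqref{key} with the first expression for $t$. The second follows from
\eqref{radius}.
\end{proof}

\begin{lemma}\label{modulus}
For $1\le p<2$ and $z\in\UU$,
\[
\int_\UU|K(z,w)|^p\,d\mu(w)\le\mathrm B(1+p,1-p/2),
\]
with equality for $z=0$.
\end{lemma}

\begin{proof}
The disks of Lemma~\ref{circles} have measure $R^2$, and $R$ increases from $0$
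to $1$ with $r$. Since $r\ge R$, with equality for $z=0$,
\[
\int_\UU|K(z,w)|^p\,d\mu(w)=\int_0^1\Bigl(\frac1R-r\Bigr)^pd(R^2)
\le\int_0^1\Bigl(\frac1R-R\Bigr)^pd(R^2).
\]
With $x=R^2$, the last integral is $\int_0^1(1-x)^px^{-p/2}\,dx$.
\end{proof}

For the real part of the kernel, the supremum is found at the boundary instead
of the center.

\begin{lemma}\label{real}
For $1\le p<2$,
\[
\sup_{z\in\UU,\ h\in\TT}\int_\UU\bigl|\re\bigl(hK(z,w)\bigr)\bigr|^p\,d\mu(w)
=\Gamma(1+p)\Gamma(2-p).
\]
\end{lemma}

\begin{proof}
Denote the integral by $I(z,h)$, and put
\[
M=\int_0^1\Bigl(\frac1R-1\Bigr)^pd(R^2)=2\mathrm B(1+p,2-p)
=\Gamma(1+p)\Gamma(2-p).
\]
As $z\to1$, $K(z,w)$ tends to $P(w)=(1-|w|^2)/|1-w|^2$. The set $\{P>1/R-1\}$ is
the disk with center $1-R$ and radius $R$. Hence $\|P\|_p^p=M$, and Fatou's
lemma gives $\sup I\ge M$.

For the upper bound, rotate so that $z=\rho$, and let $h=e^{i\beta}$. Substitute
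$w=\varphi_z(re^{i\theta})$ and write $s=\rho r$, so that
\[
d\mu(w)=\frac{(1-\rho^2)^2}{|1-se^{i\theta}|^4}\,\frac{r\,dr\,d\theta}{\pi}.
\]
By \eqref{key} and the concavity of $x^{p/2}$,
\begin{equation}\label{concave}
|\re(hK)|^p=t^p\bigl(1-\sin^2(\theta-\beta)\bigr)^{p/2}
\le t^p-\frac p2\,t^p\sin^2(\theta-\beta).
\end{equation}
From $(1-se^{i\theta})^{-2}=\sum_{n\ge0}(n+1)s^ne^{in\theta}$ and
$2\sin^2x=1-\cos2x$ we get
\[
\frac1\pi\int_0^{2\pi}\frac{\sin^2(\theta-\beta)}{|1-se^{i\theta}|^4}\,d\theta
=\sum_{n\ge0}\bigl[(n+1)^2-n(n+2)\cos2\beta\bigr]s^{2n}\ge\frac1{1-s^2}.
\]
Since $t(1-\rho^2)^2r/(1-s^2)=(1/r-r)R$, integration of \eqref{concave} yields
\[
I(z,h)\le\int_0^1t^p\,d(R^2)-\frac p2\int_0^1t^{p-1}\Bigl(\frac1r-r\Bigr)R\,dr .
\]
As $t=1/R-r$, the mean value theorem gives $t^p\le(1/R-1)^p+pt^{p-1}(1-r)$.
Therefore
\begin{equation}\label{rest}
I(z,h)\le M+p\int_0^1t^{p-1}
\Bigl[(1-r)(R^2)'-\frac12\Bigl(\frac1r-r\Bigr)R\Bigr]dr .
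\end{equation}
By \eqref{radius}, $R'/R=1/r+2\rho^2r/(1-\rho^2r^2)$, and so
\[
\bigl((1-r^2)R\bigr)'=\Bigl(\frac1r-r\Bigr)R-2R^2 .
\]
Hence the bracket in \eqref{rest} is the derivative of
\[
H=(1-r)R^2-\frac12(1-r^2)R=(1-r)R\Bigl(R-\frac{1+r}2\Bigr)\le0 .
\]
The product $t^{p-1}H$ tends to $0$ as $r\to1$ and is $O(r^{2-p})$ as $r\to0$.
So the integral in \eqref{rest} equals $-\int_0^1(t^{p-1})'H\,dr$. This is at
most $0$, because $t$ decreases and $H\le0$.
\end{proof}

\section{$L^\infty$ norms of the derivatives}

\begin{proof}[Proof of Theorem~B]
For $1\le q\le\infty$ and $1/p+1/q=1$ we have
\begin{align*}
\|\CU\|_{L^q\to L^\infty}&=\sup_{z\in\UU}\|K(z,\cdot)\|_p,\\
\|\DU\|_{L^q\to L^\infty}&=2\sup_{z\in\UU,\ h\in\TT}\|\re(hK(z,\cdot))\|_p ,
\end{align*}
with infinite values allowed. Indeed, H\"older's inequality and
\eqref{direction} give the upper bounds. Conversely, the $L^p$ norm of an
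integrable function $k$ is the supremum of $|\int kg\,d\mu|$ over bounded $g$
with $\|g\|_q\le1$. For such $g$ the derivatives of $u$ are continuous, so their
values at every point are bounded by their $L^\infty$ norms. This gives the
lower bounds.

If $q>2$, the two suprema are given by Lemmas~\ref{modulus} and~\ref{real}. If
$q\le2$, then $K(0,w)=\bar w-1/w$ is not in $L^p$. By the closed graph theorem
some $g\in L^q$ has $\CU[g]\notin L^\infty$, and then $\DU[g]\notin L^\infty$ by
\eqref{sum}.
\end{proof}

Taking $q=\infty$ we obtain the first of three endpoint results.

\begin{corollary}\label{infty}
$\|\CU\|_{L^\infty\to L^\infty}=4/3$ and $\|\DU\|_{L^\infty\to L^\infty}=2$.
\end{corollary}

\begin{remark}
For Theorem~A alone, Lemma~\ref{real} can be replaced by Example~\ref{counter}
and the following variant of the reflection argument in \cite[Section~3.4]{gt}.
Let $|g|\le1$. The kernel in \eqref{green} is negative, so comparison with $g=1$
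gives $|u|\le1-|z|^2$. We may rotate the disk, multiply $u$ by a unimodular
constant and take real parts. Hence, to prove $|\nabla u|\le2$, it is enough to
prove $|u_x|\le2$ for real $u$ on each chord $\{x=c\}$ with $0\le c<1$.

In the segment $\UU\cap\{x>c\}$ put $d=x-c$ and $v(z)=u(z)-u(z-2d)$. Then
$|\Delta v|\le8$, so both functions $\pm v-4d(1-d)$ are subharmonic. They vanish
on the chord. They are nonpositive on the arc, where
$|v|\le1-|z-2d|^2=4cd\le4d(1-d)$. Thus $|v|\le4d(1-d)$ in the segment. Now divide
by $2d$ and let $d\to0$.
\end{remark}

\begin{remark}\label{error}
The value of $C_p^p$ stated in \cite[Theorem~B]{k} is
\[
\frac{2^{2-p}\,\Gamma((1+p)/2)}{\sqrt\pi\,\Gamma(1+p/2)}\,c_p^p
=2^{2-p}\|\re K(0,\cdot)\|_p^p .
\]
It is smaller than the true value, because $2^{2-p}\le2^p$ and \eqref{concave}
is strict almost everywhere. The incorrect number $16/(3\pi)$ originates in the
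proof of \cite[Lemma~2.3]{k}. There the denominator of $K$, which is
$a|1-\bar zw|^2$ with $a=\varphi_z(w)$, is replaced by $a(1-\bar zw)^2$. This
preserves $|K|$ but changes $\re(hK)$.
\end{remark}

\section{$L^1$ norm of the Cauchy transform}

\begin{theorem}\label{one}
$\|\CU\|_{L^1\to L^1}=2$ and $\|\DU\|_{L^1\to L^1}=4$.
\end{theorem}

\begin{proof}
Fix $w\in\UU$. We have $|K(z,w)|=|\varphi_w'(z)/\varphi_w(z)|$. By
\eqref{radius}, $\varphi_w$ maps $\{|a|=r\}$ onto a circle of length at most
$2\pi r$. The substitution $z=\varphi_w(a)$ therefore gives
\[
\int_\UU|K(z,w)|\,d\mu(z)=\int_\UU\frac{|\varphi_w'(a)|}{|a|}\,d\mu(a)
=\int_0^1\frac{dr}{\pi r}\int_{|a|=r}|\varphi_w'(a)|\,|da|\le2 .
\]
Fubini's theorem and \eqref{sum} give both upper bounds.

Now let $g=\varepsilon^{-2}\chi_{\{|w|<\varepsilon\}}$ with $0<\varepsilon<1$,
so that $\|g\|_1=1$. By \eqref{kernel}, $K(z,\cdot)$ is harmonic in
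$\UU\setminus\{z\}$. Hence $\CU[g](z)=K(z,0)=1/z$ for $|z|>\varepsilon$, and
$\|\CU[g]\|_1\ge2(1-\varepsilon)$. Since $g$ is real, also
$\|\DU[g]\|_1\ge4(1-\varepsilon)$. Let $\varepsilon\to0$.
\end{proof}

\section{The Hilbert norm}

\begin{theorem}\label{two}
$\|\CU\|_{L^2\to L^2}=2/\alpha$ and $\|\DU\|_{L^2\to L^2}=4/\alpha$. Both norms
are attained at the function $\psi(z)=J_0(\alpha|z|)$.
\end{theorem}

\begin{proof}
The function $\psi$ is positive in $\UU$, vanishes on $\TT$, and satisfies
$\Delta\psi=-\alpha^2\psi$ by Bessel's equation. For real $v\in C_c^\infty(\UU)$,
integration by parts gives Jacobi's classical identity
\[
\int_\UU\bigl(v_x^2+v_y^2-\alpha^2v^2\bigr)\,d\mu
=\int_\UU\psi^2\,|\nabla(v/\psi)|^2\,d\mu\ge0 .
\]
By density, and by adding real and imaginary parts, we get Poincar\'e's
inequality $\alpha^2\|v\|_2^2\le\|v_x\|_2^2+\|v_y\|_2^2$ for all
$v\in W^{1,2}_0(\UU)$.

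Let $g\in L^2$. Testing the equation $u_{z\bar z}=g$ against $\bar u$ gives
\begin{equation}\label{energy}
\|\partial u\|_2^2=\|\bar\partial u\|_2^2=-\int_\UU g\bar u\,d\mu .
\end{equation}
In particular,
$\|u_x\|_2^2+\|u_y\|_2^2=2\|\partial u\|_2^2+2\|\bar\partial u\|_2^2
=4\|\partial u\|_2^2$. Hence
\[
\|\partial u\|_2^2\le\|g\|_2\|u\|_2\le\frac2\alpha\,\|g\|_2\|\partial u\|_2 .
\]
Together with \eqref{sum}, this proves both upper bounds. For $g=\psi$ we have
$u=-4\psi/\alpha^2$, and \eqref{energy} gives
$\|\partial u\|_2=(2/\alpha)\|\psi\|_2$. Since $\psi$ is real,
$\|\nabla u\|_2=(4/\alpha)\|\psi\|_2$.
\end{proof}

\section{Interpolation of $L^p$ norms}

We need the Riesz--Thorin theorem in the following form.

\begin{proposition}[{\cite[Theorem~1.1.1]{bl}}]\label{rt}
Let $1\le p_0,p_1\le\infty$, and let $S$ be a complex linear operator with norm
at most $M_j$ on $L^{p_j}$, $j=0,1$. If $0\le\tau\le1$ and
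$1/p=(1-\tau)/p_0+\tau/p_1$, then $\|S\|_{L^p\to L^p}\le M_0^{1-\tau}M_1^\tau$.
\end{proposition}

\begin{proof}[Proof of Theorem~A]
By Theorems~\ref{one} and~\ref{two} and Corollary~\ref{infty}, the norms on
$L^1$, $L^2$, $L^\infty$ are $2$, $2/\alpha$, $4/3$ for $\CU$, and $4$,
$4/\alpha$, $2$ for $\DU$. These are the asserted cases of equality. For
$1\le p\le2$ and $2\le p\le\infty$ respectively, Proposition~\ref{rt} bounds
$\|\CU\|_{L^p\to L^p}$ by
\[
2^{2/p-1}(2/\alpha)^{2-2/p}\qquad\text{and}\qquad
(2/\alpha)^{2/p}(4/3)^{1-2/p}.
\]
This is \eqref{AC}. The first line of \eqref{AD} follows by \eqref{sum}.

For the second line, fix $g\in L^p$ with $p\ge2$. Choose a measurable function
$h\colon\UU\to\TT$ such that $h\,\CU[g]$ and $\bar h\,\CB[g]$ have the same
argument wherever both are nonzero. The operator
$S[f]=h\,\CU[f]+\bar h\,\CB[f]$ is complex linear. It satisfies
$|S[f]|\le|\DU[f]|$, with equality for $f=g$. By Proposition~\ref{rt},
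\[
\|\DU[g]\|_p=\|S[g]\|_p\le(4/\alpha)^{2/p}\,2^{1-2/p}\|g\|_p
=2(2/\alpha)^{2/p}\|g\|_p . \qedhere
\]
\end{proof}

Since $\Delta u=4g$, the endpoint cases can be restated as follows.

\begin{corollary}
For $p=1,2,\infty$ and potentials \eqref{green} with $g\in L^p$, the best
constants in
\[
\|\nabla u\|_p\le a_p\|\Delta u\|_p\qquad\text{and}\qquad
\|\partial u\|_p\le b_p\|\Delta u\|_p
\]
are $a_1=1$, $a_2=1/\alpha$, $a_\infty=1/2$ and $b_1=1/2$, $b_2=1/(2\alpha)$,
$b_\infty=1/3$.
\end{corollary}

\end{document}
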